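\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Asymptotically sharp bounds for divisible set families and codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  An \emph{$\ell$-eventown} is a family of subsets of an $n$-set in which all sizes and all sizes of
  pairwise intersections are multiples of $\ell$. Its maximum cardinality is $e^{(c(\ell)+o(1))n}$,
  and the bounds on $c(\ell)$ given by Frankl and Odlyzko in 1983 are a factor of two apart for large
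  $\ell$. We close this gap by proving $c(\ell)\sim\frac{\ln\ell}{4\ell}$. We also determine the
  asymptotically largest rate of $q^r$-divisible codes. Both results follow from a bound for lattices:
  an integral lattice of rank $n$ has at most $(n/s)^{(1+o(1))s}$ points in a ball of squared radius
  $s$, as $n/s\to\infty$. This halves the exponent in a bound of Regev and Stephens-Davidowitz, and
  the new exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\ell\ge 2$ be an integer. A family $\mathcal{F}$ of subsets of $\{1,\dots,n\}$ is an
\emph{$\ell$-eventown} if $\ell$ divides $|A\cap B|$ for all $A,B\in\mathcal{F}$.\footnote{We include
the case $A=B$. Excluding it changes the maximum cardinality only by $O_\ell(n)$, see \cite{GST}.} We
write $m(n,\ell)$ for the largest cardinality of such a family. Taking unions of members of two families
on disjoint ground sets shows $m(n+n',\ell)\ge m(n,\ell)\,m(n',\ell)$. Hence the \emph{growth rate}
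$$
  c(\ell):=\lim_{n\to\infty}\frac{\ln m(n,\ell)}{n}
$$
exists. Its study goes back to Frankl and Odlyzko \cite{FO}, whose results place $\ell\,c(\ell)/\ln\ell$
asymptotically between $\frac14$ and $\frac12$. We show that this quantity tends to $\frac14$.

The question also belongs to coding theory. A code of length $n$ over an alphabet of size $q$ is
\emph{$\Delta$-divisible} if all of its Hamming distances are multiples of $\Delta$; see \cite{KurzSurvey}
for a survey of the linear case. Let $B_q(n,\Delta)$ be the largest cardinality of such a code, linear or
not. The identity $|A\triangle B|=|A|+|B|-2|A\cap B|$ gives $B_2(n,2\ell)\le m(n,\ell)\le 2B_2(n,2\ell)$.
After scaling, both kinds of objects become sets of points of an \emph{integral lattice}, i.e., of a
Euclidean lattice $L$ in which all inner products are integers. We call $|x|^2=\ip{x}{x}$ the \emph{norm}
of $x$, denote the number of vectors of norm $s$ in $L$ by $N_L(s)$, and put
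$$
  \vartheta_L(\beta):=\ln\sum_{w\in L}e^{-\beta|w|^2}\qquad(\beta>0).
$$
This function is non-increasing in $\beta$ and additive under orthogonal sums of lattices.

Our strategy loosely resembles that of Kurz's bound for partial spreads \cite{Kurz}. There, a congruence leaves only
a short list of possibilities for the number of holes in a hyperplane. One passes to a section twice,
and averaging forces the existence of a section at the end of the list, where the integrality conditions
are strongest. In our setting the list consists of the possible inner products of vectors of norm $s$.
We also take two successive sections. The first one lowers the dimension. The second one is a thin slab
between parallel hyperplanes, in which about half of the list is excluded. Since our point sets are
exponentially large, we carry out the averaging with entropy instead of double counting.

Section~\ref{sec_known} recalls the earlier bounds and compares them with ours. Section~\ref{sec_tools}
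contains the constructions and the lemmas on the two sections. The upper bounds are proved in
Section~\ref{sec_main}, and Section~\ref{sec_conclusion} describes what remains open.

\section{Known bounds for divisible families, codes, and lattices}
\label{sec_known}

\noindent
The unions of $\lfloor n/\ell\rfloor$ disjoint $\ell$-sets form an $\ell$-eventown of cardinality
$2^{\lfloor n/\ell\rfloor}$. For $\ell=2$ this is optimal, as shown by Berlekamp \cite{Berlekamp} and
Graver \cite{Graver}. For large $\ell$ it is far from optimal.

\begin{Theorem}(see \cite{FO})
  \label{thm_FO}
  We have $c(\ell)\le\frac{\ln(2e\ell)}{2\ell}$. If there is a Hadamard matrix of order $4\ell$, then
  $c(\ell)\ge\frac{\ln(8\ell)}{4\ell}$.
\end{Theorem}

The variant in which intersections of many members are restricted has seen much progress, see
\cite{GST,LZ}. For pairwise intersections we know of no earlier improvement of the leading constant
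$\frac12$ in Theorem~\ref{thm_FO}. For linear codes the standard estimate is the following case of Ward's
divisible code bound.

\begin{Theorem}(see \cite{Ward})
  \label{thm_Ward}
  A $q^r$-divisible linear code of length $n$ over $\mathbb{F}_q$ has dimension at most $(r+1)n/q^r$.
\end{Theorem}

Liu \cite{Liu} obtained an exact bound for binary codes under an additional hypothesis on the weights
that occur. For lattices we have:

\begin{Theorem}(see \cite{RSintegral})
  \label{thm_RS}
  If $L$ is an integral lattice of rank $n$ and $s$ is a positive integer, then
  $N_L(s)\le 2\binom{n+2s-2}{2s-1}$.
\end{Theorem}

For fixed $s$, the results on spherical codes in \cite{BDKS} give $N_L(s)=O_s(n^s)$. The reverse
Minkowski theorem \cite{RS} gives $\ln N_L(s)=O(s\ln^2 n)$ for a much wider class of lattices. For set
families and codes, however, $s$ is proportional to $n$, and in this range Theorem~\ref{thm_RS} is the
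best bound known to us. When $s$ and $n/s$ are both large it reads $(n/s)^{(2+o(1))s}$, whereas
$N_{\Z^n}(s)=(n/s)^{(1+o(1))s}$.

Our main result, Theorem~\ref{thm_main}, gives the correct leading constant in all three problems:
\begin{itemize}
  \item The exponent $2s$ in Theorem~\ref{thm_RS} can be replaced by $(1+o(1))s$, see
        Corollary~\ref{cor_ball}.
  \item We have $c(\ell)=(1+o(1))\frac{\ln\ell}{4\ell}$, without any assumption on Hadamard matrices, see
        Corollary~\ref{cor_eventown}.
  \item The bound in Theorem~\ref{thm_Ward} can be multiplied by $\frac{q-1}{q}+o(1)$ as $r\to\infty$,
        and by no smaller constant. This holds for nonlinear codes as well, see Corollary~\ref{cor_codes}.
\end{itemize}

\section{Constructions and sections of lattice shells}
\label{sec_tools}

\noindent
The lower bounds come from known constructions. The simplex code of dimension $r+1$ over $\mathbb{F}_q$
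has length $\frac{q^{r+1}-1}{q-1}$, and all of its nonzero words have weight $q^r$. Direct sums of such
codes, padded with zeros, give
\begin{equation}
  \label{eq_simplex}
  \log_q B_q(n,q^r)\ge (r+1)\left\lfloor\frac{(q-1)n}{q^{r+1}}\right\rfloor.
\end{equation}
The construction of Frankl and Odlyzko needs only some of the rows of a Hadamard matrix. These can be
obtained by concatenating Paley matrices, cf.\ \cite{dLG}.

\begin{Observation}
  \label{obs_lower}
  For all sufficiently large $\ell$ we have $c(\ell)\ge\frac{\ln\ell-4\ln\ln\ell}{4\ell}$.
\end{Observation}
\begin{proof}
  By Vinogradov's theorem \cite{Vinogradov}, the odd number $2\ell-3$ has $\Omega(\ell^2/\ln^3\ell)$
  representations $p_1+p_2+p_3$ with primes $p_i$. At most $6\ell^2/\ln^4\ell$ of them have a summand
  below $M:=\ell/\ln^4\ell$, so we may assume $p_1,p_2,p_3\ge M>2$. There are Hadamard matrices of the
  orders $2(p_i+1)$, see \cite{Paley}, and these orders add up to $4\ell$. Placing $\lceil M\rceil$ rows of
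  each matrix side by side gives $\lceil M\rceil$ orthogonal vectors in $\{\pm1\}^{4\ell}$. After changing
  the signs of some columns, one of them is the all-one vector. The sets of positive coordinates of
  the others then have size $2\ell$ and pairwise meet in $\ell$ points. Together with the whole ground set
  they show $m(4\ell,\ell)\ge M$.
\end{proof}

We write $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms. All our
random variables take finitely many values. Besides the chain rule we use three standard facts. A random
vector $Z$ with values in a lattice $L$ satisfies
\begin{equation}
  \label{eq_gibbs}
  H(Z)\le\beta\,\E|Z|^2+\vartheta_L(\beta).
\end{equation}
If $V'$ has the same distribution as $V$ and is independent of $Y$, then every real function $g$ satisfies
\begin{equation}
  \label{eq_DV}
  I(Y;V)\ge \E\, g(Y,V)-\ln\E\, e^{g(Y,V')}.
\end{equation}
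Both inequalities express that a relative entropy is non-negative. Finally, if $X_1,\dots,X_K$ are
independent, then
\begin{equation}
  \label{eq_superadditive}
  \sum_{i=1}^K I(X_i;Y)\le I(X_1,\dots,X_K;Y)\le H(Y).
\end{equation}

The next lemma provides the first section. It confines a random vector to a subspace of small dimension,
and it shows that a sum of $K$ such vectors carries almost $K$ times the information needed to do so. The
random process in the proof is a discrete version of Eldan's stochastic localization \cite{Eldan}; see
\cite{EldanTaming} for its use in decomposing measures at a small cost in entropy.

\begin{Lemma}
  \label{lemma_first_section}
  Let $A=-A$ be a finite nonempty set of vectors of norm $s>0$ in $\R^n$ and $h:=\ln|A|$. Let $K$ be a
  positive integer, $0<\varepsilon<\frac12$, and $D:=\lceil Kh/\varepsilon^2\rceil$. Then there are a
  random variable $W$, an affine subspace $U(W)$ of dimension at most $D$ determined by $W$, and random
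  vectors $X_1,\dots,X_K$ with the following properties. Each $X_i$ is uniform on $A$. Conditionally on
  $W$, the $X_i$ are independent and identically distributed. With $Y:=X_1+\dots+X_K$ we have
  \begin{enumerate}
    \item[(i)]   $\E|Y|^2\le(1+\varepsilon)Ks$;
    \item[(ii)]  $I(Y;W)\ge(1-2\varepsilon)K\cdot I(X_1;W)$;
    \item[(iii)] $\Pr\left[X_1\notin U(W)\right]\le 3\varepsilon$.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  For a probability distribution $\mu$ on $A$ let $\overline{\mu}$ be its mean and $\Sigma(\mu)$ its
  covariance matrix. Given $\eta>0$, we call $\mu$ \emph{active} if $\Sigma(\mu)$ has at least $D$
  eigenvalues that are at least $\eta$. We fix $\eta$ so small that every inactive distribution gives mass
  at least $1-\varepsilon/2$ to some affine subspace of dimension less than $D$. This is possible.
  Otherwise a sequence of counterexamples with $\eta\to0$ would converge to a distribution whose
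  covariance matrix has rank less than $D$. The affine span of its support has dimension less than $D$,
  and its mass tends to $1$ along the sequence, a contradiction.

  \smallskip
  \emph{The process.} Let $\delta>0$ be small and $N:=\lfloor \varepsilon D/(K\delta^2)\rfloor$. Below,
  $o(1)$ refers to $\delta\to0$ with $A,K,\varepsilon,\eta$ fixed. We define random distributions
  $\mu_0,\dots,\mu_N$ on $A$, where $\mu_0$ is uniform. If $\mu_i$ is inactive, let $V_{i+1}:=0$. If
  $\mu_i$ is active, select by a fixed rule orthonormal eigenvectors $e_1,\dots,e_D$ of $\Sigma(\mu_i)$
  with eigenvalues $a_1,\dots,a_D\ge\eta$, and choose $V_{i+1}$ uniformly among the $2D$ vectors
  $\pm e_j/\sqrt{a_j}$. In both cases put
  $$
    \mu_{i+1}(x):=\bigl(1+\delta\ip{V_{i+1}}{x-\overline{\mu}_i}\bigr)\,\mu_i(x).
  $$
  We always have
  \begin{equation}
    \label{eq_bounded}
    \left|\ip{V_{i+1}}{x-\overline{\mu}_i}\right|\le 2\sqrt{s/\eta}\qquad(x\in A),
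  \end{equation}
  so $\mu_{i+1}$ is a probability distribution if $\delta$ is small. Let $W_i:=(V_1,\dots,V_i)$ and
  $W:=W_N$. Given $W$, draw $X_1,\dots,X_K$ independently from $\mu_N$. Since $V_{i+1}$ is symmetric given
  $W_i$, the $\mu_i$ form a martingale. Thus $\mu_i$ is the distribution of each of $X_1,\dots,X_K$ given
  $W_i$. In particular, these vectors are uniform on $A$.

  \smallskip
  \emph{Covariances.} We write $\preceq$ for the positive semidefinite order. We have
  $\overline{\mu}_{i+1}-\overline{\mu}_i=\delta\,\Sigma(\mu_i)V_{i+1}$. Given $W_i$, this increment is
  either zero or has the covariance matrix
  $$
    \frac{\delta^2}{D}\sum_{j=1}^D a_je_je_j^{\top}\preceq\frac{\delta^2}{D}\,\Sigma(\mu_i).
  $$
  The law of total covariance gives $\E[\Sigma(\mu_j)\mid W_i]\preceq\Sigma(\mu_i)$ for $j\ge i$. As
  martingale increments are uncorrelated, it follows that
  $\Cov(\overline{\mu}_N\mid W_i)\preceq\frac{N\delta^2}{D}\Sigma(\mu_i)\preceq\frac{\varepsilon}{K}\Sigma(\mu_i)$.
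  Therefore
  \begin{equation}
    \label{eq_cov}
    \Cov(Y\mid W_i)=K\,\E[\Sigma(\mu_N)\mid W_i]+K^2\Cov(\overline{\mu}_N\mid W_i)
    \preceq(1+\varepsilon)K\,\Sigma(\mu_i).
  \end{equation}
  Since $\overline{\mu}_0=0$, taking traces for $i=0$ proves (i).

  \smallskip
  \emph{Information.} Condition on a value of $W_i$ for which $\mu:=\mu_i$ is active, and write
  $V:=V_{i+1}$. For each value of $V$, the function $f(x):=\ip{V}{x-\overline{\mu}}$ has mean $0$ and
  variance $\ip{V}{\Sigma(\mu)V}=1$ under $\mu$. Hence
  $$
    I(X_1;V)=\E\sum_{x\in A}\mu(x)\bigl(1+\delta f(x)\bigr)\ln\bigl(1+\delta f(x)\bigr)
    =(1+o(1))\frac{\delta^2}{2}.
  $$
  Next we apply \eqref{eq_DV} to $g(y,v):=\delta\ip{v}{y-K\overline{\mu}}$. From
  $\E[Y\mid V]=K\overline{\mu}+K\delta\,\Sigma(\mu)V$ we get $\E\,g(Y,V)=K\delta^2$. The variable
  $g(Y,V')$ has mean $0$, and its second moment is at most $(1+\varepsilon)K\delta^2$ by \eqref{eq_cov}.
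  Expanding the exponential function, we obtain
  $$
    I(Y;V)\ge K\delta^2-(1+\varepsilon+o(1))\frac{K\delta^2}{2}=(1-\varepsilon-o(1))\frac{K\delta^2}{2}.
  $$
  By \eqref{eq_bounded}, both error terms are uniform in $i$ and $W_i$.

  Let $T$ be the expected number of indices $i<N$ for which $\mu_i$ is active. The other steps carry no
  information, so the chain rule gives
  $$
    I(X_1;W)=(1+o(1))\frac{T\delta^2}{2}\qquad\text{and}\qquad
    I(Y;W)\ge(1-\varepsilon-o(1))K\,\frac{T\delta^2}{2}.
  $$
  This proves (ii) for small $\delta$.

  \smallskip
  \emph{The subspace.} If $\mu_N$ is active, then so are $\mu_0,\dots,\mu_{N-1}$. Because of
  $I(X_1;W)\le h$, this happens with probability at most
  $$
    \frac{T}{N}\le(2+o(1))\frac{h}{N\delta^2}=(2+o(1))\frac{Kh}{\varepsilon D}\le(2+o(1))\varepsilon.
  $$
  In that case we put $U(W):=\{0\}$. Otherwise we let $U(W)$ be an affine subspace of dimension less than
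  $D$ with $\mu_N$-mass at least $1-\varepsilon/2$. For small $\delta$ this gives (iii).
\end{proof}

The second section comes from the Voronoi cell, which is also central in \cite{RS}. For a lattice $L$
spanning $\R^n$ let
$$
  P_L:=\left\{u\in\R^n\,:\,\ip{u}{w}\le|w|^2\text{ for all }w\in L\right\}
  \qquad\text{and}\qquad
  \varphi(y):=\max_{u\in P_L}\ip{u}{y}.
$$
The set $P_L$ is the Voronoi cell of $L$ dilated by a factor of $2$. So it is a centrally symmetric
polytope, and finitely many of the stated inequalities suffice to define it.

\begin{Lemma}
  \label{lemma_second_section}
  Let $L$ be an integral lattice, $u\in P_L$, and let $s\ge1$ and $r\ge0$ be integers. An affine subspace
  $U$ of dimension at most $D$ contains at most $\binom{D+s+r}{s+r}$ vectors $x\in L$ with $|x|^2=s$ and
  $\ip{u}{x}>s-r-1$.
\end{Lemma}
\begin{proof}
  Two distinct such vectors $x,x'$ satisfy
  $$
    2s+2\ip{x}{x'}=|x+x'|^2\ge\ip{u}{x+x'}>2(s-r-1).
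  $$
  As $\ip{x}{x'}$ is an integer, it lies in $\{-r,\dots,s-1\}$. Now the usual polynomial argument, see
  \cite{DGS}, applies. The polynomial $f_x(z):=\prod_{t=-r}^{s-1}(\ip{x}{z}-t)$ vanishes at all of the
  vectors under consideration except $x$. Hence the $f_x$ are linearly independent in the space of
  polynomial functions of degree at most $s+r$ on $U$, whose dimension is at most $\binom{D+s+r}{s+r}$.
\end{proof}

The choice $u=0$, $r=s$ gives $N_L(s)\le\binom{n+2s}{2s}$, which is essentially Theorem~\ref{thm_RS}.
For every integral lattice of rank $n\ge1$ we deduce
\begin{equation}
  \label{eq_start}
  \vartheta_L(2)\le\ln\sum_{j\ge0}\binom{n+j}{j}e^{-j}=-(n+1)\ln\left(1-e^{-1}\right)\le n.
\end{equation}
To do better we need a vector $u$ for which $r$ is small on average. The following lemma shows that the
absence of such a vector causes a loss of entropy. Its proof uses random rounding, in the manner of
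Maurey's empirical method \cite{Pisier}.

\begin{Lemma}
  \label{lemma_rounding}
  Let $Y$ be a random vector with values in a lattice $L$, let $\beta>0$, and let $0\le p\le1$. Then
  $$
    H(Y)\le\beta\Bigl(\bigl(p^2+(1-p)^2\bigr)\,\E|Y|^2+2p\,\E\,\varphi(Y)\Bigr)+2\vartheta_L(\beta).
  $$
\end{Lemma}
\begin{proof}
  By linear programming duality, each value $y$ of $Y$ is a finite sum $y=\sum_{w\in L}c_ww$ with
  $c_w\ge0$ and $\sum_w c_w|w|^2=\varphi(y)$. Given $Y=y$, choose independent random integers
  $\xi_w\in\{\lfloor pc_w\rfloor,\lceil pc_w\rceil\}$ with mean $pc_w$, and put $Z:=\sum_w\xi_ww\in L$.
  The variance of $\xi_w$ is at most $pc_w$. So, given $Y=y$, we have $\E Z=py$ and
  $\E|Z-py|^2\le p\,\varphi(y)$, whence
  $$
    \E|Z|^2+\E|y-Z|^2\le\bigl(p^2+(1-p)^2\bigr)|y|^2+2p\,\varphi(y).
  $$
  It remains to use $H(Y)\le H(Z)+H(Y-Z)$ and to apply \eqref{eq_gibbs} to both terms.
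\end{proof}

\section{Main theorem}
\label{sec_main}

\noindent
We first combine the two sections to bound the number of vectors of a given norm.

\begin{Lemma}
  \label{lemma_shell}
  Let $L$ be an integral lattice, $\beta\ge18$, and $K$ a positive integer such that
  $\lambda:=\ln\left(K\beta^3\right)\le\beta$. For every positive integer $s$ with $N_L(s)>0$ we have
  $$
    \ln N_L(s)\le\left(\beta+\lambda+\frac{\lambda^2}{2\beta}+57\right)s+\frac{4\vartheta_L(\beta)}{K}.
  $$
\end{Lemma}
\begin{proof}
  We apply Lemma~\ref{lemma_first_section} with $\varepsilon:=1/\beta$ to the set $A$ of vectors of norm
  $s$ in $L$, and we keep its notation. Part (ii) and $I(X_1;W)\le h$ give
  $I(X_1;W)\le I(Y;W)/K+2\varepsilon h$. Inequality \eqref{eq_superadditive}, applied conditionally on
  $W$, gives $I(X_1;Y\mid W)\le H(Y\mid W)/K$ by symmetry. Thus
  \begin{equation}
    \label{eq_chain}
    h=I(X_1;W)+I(X_1;Y\mid W)+H(X_1\mid W,Y)\le\frac{H(Y)}{K}+2\varepsilon h+H(X_1\mid W,Y).
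  \end{equation}

  For each value $y$ of $Y$ fix $u(y)\in P_L$ with $\ip{u(y)}{y}=\varphi(y)$, and put
  $$
    \rho:=\E\bigl[s-\ip{u(Y)}{X_1}\bigr]=s-\frac{\E\,\varphi(Y)}{K}.
  $$
  The equality holds because $X_1,\dots,X_K$ are exchangeable. Since $|\ip{u(Y)}{X_1}|\le s$ and
  $\varphi\ge0$, we have $0\le\rho\le s$. We use Lemma~\ref{lemma_rounding} with $p:=\rho/(2s)$. In view
  of Lemma~\ref{lemma_first_section}(i) and $p^2+(1-p)^2\le1$, it yields
  \begin{align}
    \frac{H(Y)}{K}
    &\le\beta\Bigl(\varepsilon s+(1-2p+2p^2)s+2p(s-\rho)\Bigr)+\frac{2\vartheta_L(\beta)}{K}\notag\\
    &=(\beta+1)s-\frac{\beta\rho^2}{2s}+\frac{2\vartheta_L(\beta)}{K}.\label{eq_HY}
  \end{align}

  Next we bound the last term of \eqref{eq_chain}. From $h\ge\ln2$ we get $D\le2Kh/\varepsilon^2$. Let
  $z:=e^{-\lambda}=\varepsilon^3/K$. For every integer $j\ge0$ the binomial theorem gives
  $\binom{D+j}{j}z^j(1-z)^D\le1$, so that
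  \begin{equation}
    \label{eq_binomial}
    \ln\binom{D+j}{j}\le j\lambda+2zD\le j\lambda+4\varepsilon h.
  \end{equation}
  Let $J$ be the indicator of the event $X_1\in U(W)$ and $R:=\lfloor s-\ip{u(Y)}{X_1}\rfloor$. Then
  $0\le R\le2s$ and $\E R\le\rho$, and $H(J,R)\le\ln(4s+2)\le2s$. Suppose that $W$, $Y$, $J$, and $R$ are
  given. If $J=1$, then Lemma~\ref{lemma_second_section} leaves at most $\binom{D+s+R}{s+R}$ possibilities
  for $X_1$. If $J=0$, which has probability at most $3\varepsilon$, there are at most $e^h$ possibilities.
  With \eqref{eq_binomial} we obtain
  \begin{equation}
    \label{eq_rest}
    H(X_1\mid W,Y)\le H(J,R)+H(X_1\mid W,Y,J,R)\le 2s+(s+\rho)\lambda+7\varepsilon h.
  \end{equation}

  We insert \eqref{eq_HY} and \eqref{eq_rest} into \eqref{eq_chain}. Since
  $\rho\lambda-\frac{\beta\rho^2}{2s}\le\frac{s\lambda^2}{2\beta}$, the result is
  $$
    (1-9\varepsilon)h\le Bs+\frac{2\vartheta_L(\beta)}{K},\qquad\text{where}\quad
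    B:=\beta+\lambda+\frac{\lambda^2}{2\beta}+3\le3\beta.
  $$
  The claim follows from $(1-9\varepsilon)^{-1}\le1+18\varepsilon\le2$ and $18\varepsilon B\le54$.
\end{proof}

\begin{Lemma}
  \label{lemma_step}
  Under the assumptions of Lemma~\ref{lemma_shell} let
  $\beta^+:=\beta+\lambda+\frac{\lambda^2}{2\beta}+58$. Then $\vartheta_L(\beta^+)\le4\vartheta_L(\beta)/K$.
\end{Lemma}
\begin{proof}
  Lemma~\ref{lemma_shell} gives
  $$
    \sum_{s\ge0}N_L(s)e^{-\beta^+s}\le1+e^{4\vartheta_L(\beta)/K}\sum_{s\ge1}e^{-s}
    \le2e^{4\vartheta_L(\beta)/K},
  $$
  i.e., $\vartheta_L(\beta^+)\le4\vartheta_L(\beta)/K+\ln2$. We apply this to the orthogonal sum of $t$
  copies of $L$, divide by $t$, and let $t$ tend to infinity.
\end{proof}

\begin{Theorem}
  \label{thm_main}
  There is an absolute constant $C_0$ such that every integral lattice $L$ satisfies
  $$
    \vartheta_L(\gamma)\le\vartheta_L(\beta)\cdot\exp\left(\beta-\gamma+C_0\sqrt{\gamma\ln\gamma}\right)
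    \qquad\text{for all }2\le\beta\le\gamma.
  $$
\end{Theorem}
\begin{proof}
  All implied constants in this proof are absolute. Let $\psi(b):=\sqrt{b\ln b}$. For $b\ge b_0$, where
  $b_0\ge18$ is a sufficiently large constant, take $K:=\lceil e^{\psi(b)}\rceil$. Then
  $\lambda=\ln(Kb^3)=\psi(b)+O(\ln b)$ is at most $b$, and $\lambda^2/(2b)=O(\ln b)$. So
  Lemma~\ref{lemma_step} provides a number $b^+$ with
  \begin{equation}
    \label{eq_step}
    \psi(b)\le b^+-b\le\psi(b)+O(\ln b)\qquad\text{and}\qquad
    e^{b^+}\vartheta_L(b^+)\le e^{O(\ln b)}\cdot e^{b}\vartheta_L(b).
  \end{equation}

  For $\gamma\le b_0$ the assertion follows from the monotonicity of $\vartheta_L$ if $C_0$ is large.
  Otherwise let $\beta_0:=\max\{\beta,b_0\}$ and $\beta_{i+1}:=\beta_i^+$, and let $t$ be the last index
  with $\beta_t\le\gamma$. For $b\ge b_0$, the interval $[b,2b)$ contains $O\bigl(\sqrt{b/\ln b}\bigr)$ of
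  the $\beta_i$, and their logarithms add up to $O(\psi(b))$. As $\psi(2b)\ge\sqrt2\,\psi(b)$, summing over
  $b=b_0,2b_0,4b_0,\dots$ gives $\sum_{i<t}\ln\beta_i=O(\psi(\gamma))$. Moreover, we have
  $\beta_0-\beta=O(1)$ and $\gamma-\beta_t=O(\psi(\gamma))$. Now \eqref{eq_step} and monotonicity yield
  $$
    e^{\gamma}\vartheta_L(\gamma)\le e^{O(\psi(\gamma))}e^{\beta_t}\vartheta_L(\beta_t)
    \le e^{O(\psi(\gamma))}e^{\beta_0}\vartheta_L(\beta_0)
    \le e^{O(\psi(\gamma))}e^{\beta}\vartheta_L(\beta).\qedhere
  $$
\end{proof}

The rank of $L$ does not occur in Theorem~\ref{thm_main}. The rate of decay cannot be improved, because
$\vartheta_{\Z^n}(\gamma)\sim2ne^{-\gamma}$ as $\gamma\to\infty$. For the applications we abbreviate
$\omega(t):=\sqrt{\ln t\cdot\ln\ln t}$.

\begin{Corollary}
  \label{cor_ball}
  There is an absolute constant $C$ with the following property. Let $L$ be an integral lattice of rank at
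  most $n$ in a Euclidean space, and let $s$ be a real number with $0<s\le n/8$. Then every closed ball of
  radius $\sqrt{s}$ contains at most
  $$
    \left(\frac ns\right)^{s}\cdot e^{Cs\,\omega(n/s)}
  $$
  points of $L$.
\end{Corollary}
\begin{proof}
  Let $\Lambda:=\ln(n/s)>2$ and $\gamma:=\Lambda+C_1\sqrt{\Lambda\ln\Lambda}$ with a constant $C_1\ge2$.
  Then $\gamma\le(1+C_1)\Lambda$, so that
  $\sqrt{\gamma\ln\gamma}=O\bigl(\sqrt{C_1\ln C_1}\bigr)\sqrt{\Lambda\ln\Lambda}$. Hence
  $\gamma-2-C_0\sqrt{\gamma\ln\gamma}\ge\Lambda$ if $C_1$ is sufficiently large. Theorem~\ref{thm_main}
  with $\beta=2$ and \eqref{eq_start} now give $\vartheta_L(\gamma)\le ne^{-\Lambda}=s$.

  For every point $a$ we have $\sum_{w\in L}e^{-\gamma|w-a|^2}\le e^{\vartheta_L(\gamma)}$. For $a$ in the
  span of $L$ this is a standard consequence of Poisson summation, as the Fourier transform of a Gaussian
  is positive, see \cite{Banaszczyk}. The general case follows by projecting $a$ orthogonally onto the
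  span. So the ball of radius $\sqrt s$ around $a$ contains at most $e^{\gamma s+s}$ points of $L$.
\end{proof}

\begin{Corollary}
  \label{cor_eventown}
  For all integers $n\ge1$ and $\ell\ge2$ we have
  $\ln m(n,\ell)\le\frac{n}{4\ell}\bigl(\ln(4\ell)+C\omega(4\ell)\bigr)$. Consequently,
  $$
    c(\ell)=\frac{\ln\ell+O\bigl(\sqrt{\ln\ell\cdot\ln\ln\ell}\bigr)}{4\ell}
    \qquad\text{as }\ell\to\infty.
  $$
\end{Corollary}
\begin{proof}
  The incidence vectors of an $\ell$-eventown, divided by $\sqrt{\ell}$, generate an integral lattice of
  rank at most $n$. Each of them has squared distance $s=n/(4\ell)$ from the point
  $\frac{1}{2\sqrt\ell}(1,\dots,1)$. So Corollary~\ref{cor_ball} gives the upper bound, and
  Observation~\ref{obs_lower} gives the lower bound.
\end{proof}

\begin{Corollary}
  \label{cor_codes}
  For all integers $n,\Delta\ge1$ and $q\ge2$ with $q\Delta\ge8$ we have
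  $$
    \ln B_q(n,\Delta)\le\frac{(q-1)n}{q\Delta}\bigl(\ln(q\Delta)+C\omega(q\Delta)\bigr).
  $$
  For a prime power $q$, the supremum of the rates\footnote{The rate of a code $\mathcal{C}$ of length $n$
  is $\frac1n\log_q|\mathcal{C}|$.} of $q^r$-divisible codes over $\mathbb{F}_q$ is
  $(1+o(1))\frac{(q-1)(r+1)}{q^{r+1}}$ as $r\to\infty$. This holds both for linear and for arbitrary codes.
\end{Corollary}
\begin{proof}
  Let $e_1,\dots,e_q$ be the unit vectors of $\R^q$, and map each word $x\in\{1,\dots,q\}^n$ to
  $f(x):=\Delta^{-1/2}(e_{x_1},\dots,e_{x_n})$. The images lie in an affine subspace of dimension $(q-1)n$,
  on a sphere of squared radius $s=\frac{(q-1)n}{q\Delta}$. Fix a word $x_0$ of a $\Delta$-divisible code,
  and let $d$ be the Hamming distance. For all codewords $x,y$ we have
  $$
    \ip{f(x)-f(x_0)}{f(y)-f(x_0)}=\frac{d(x,x_0)+d(y,x_0)-d(x,y)}{\Delta}\in\Z.
  $$
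  So the vectors $f(x)-f(x_0)$ generate an integral lattice of rank at most $(q-1)n=q\Delta s$, and
  Corollary~\ref{cor_ball} gives the first statement. The second one follows by comparison with the linear
  codes in \eqref{eq_simplex}.
\end{proof}

\section{Conclusion}
\label{sec_conclusion}

\noindent
Hadamard families, sums of simplex codes, and the lattice $\Z^n$ are all optimal as far as the leading
term of the exponent is concerned. The factor of two in Theorems~\ref{thm_FO} and~\ref{thm_RS} arises
because a polynomial has to vanish at the negative inner products as well as at the positive ones. In the
slab of Lemma~\ref{lemma_second_section} most negative values cannot occur, and
Lemmas~\ref{lemma_first_section} and~\ref{lemma_rounding} bound the cost of passing to such a slab.

Our results are asymptotic. We have not tried to optimize the constants, and we claim no improvement for
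small $\ell$ or $\Delta$. In particular, we do not determine $c(\ell)$ for any individual $\ell\ge3$, nor
the exact maximum dimension of a binary $2^r$-divisible code considered in \cite{Liu}.

Can $\omega(n/s)$ in Corollary~\ref{cor_ball} be replaced by a constant? This would give
$e^{4\ell c(\ell)}=\Theta(\ell)$ whenever a Hadamard matrix of order $4\ell$ exists. It would follow from
the inequality $\vartheta_L\le\vartheta_{\Z^n}$ for integral lattices of rank $n$, a special case of a
question in \cite{RS}. In our proof the square root is caused by the term $\lambda^2/(2\beta)$, which in
turn comes from the saving in \eqref{eq_HY} being quadratic in $\rho$. A version of
Lemma~\ref{lemma_rounding} with a linear saving would be a natural next step.

\end{document}
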